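\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\I}{\mathrm{I}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE When Does an Instrument Identify a Causal Effect\\[4pt] Among Three or More Treatments?}

\bigskip\bigskip

\textbf{Abstract}
\end{center}

\noindent Instrumental variables allow causal inference under unmeasured confounding without any restriction on effect heterogeneity. With two treatments, two instrument values suffice to identify a local or a nudge average treatment effect. With three or more, it has not been known which instruments identify the effect of one treatment relative to another in any subpopulation at all. We settle this question for the additive random utility model and its generalization with random thresholds. For an arbitrary compact set of instrument values, some such effect is identified if and only if the set contains a \textit{crossing} or a \textit{loop}. A crossing is a point at which the incentives for the two treatments can be varied separately to first order. A loop is a closed curve along which only these two incentives vary. The set supports root-$n$ estimation if and only if it contains a loop. Loops yield a new Wald ratio, which needs only one dimension of instrument variation and extends the nudge average treatment effect to several treatments. An instrument with finitely many values identifies no such effect, whatever the threshold distribution, unless two of its arms withdraw every other treatment. In the classical model, the narrowest bounds that $K$ bounded instrument values can deliver have width of exact order $1/K$.

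\newpage

\section{Introduction}

\noindent Many studies compare more than two treatments. A patient may receive one of several drugs, and a student may attend a two-year college, a four-year college or neither. When the choice is confounded, it is natural to look for an instrumental variable (IV). For a binary treatment, Imbens and Angrist (1994) showed that under monotonicity the Wald ratio is the local average treatment effect (LATE), and Vytlacil (2002) showed that their model is a latent index model. Tchetgen Tchetgen (2024) considered a generalized latent index model (GLIM), whose random thresholds allow for defiers. He showed that with independent logistic thresholds the same ratio is the nudge average treatment effect (NATE), the average effect among all units whose treatment the instrument can change. In both cases two instrument values suffice, and treatment effects may vary arbitrarily.

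A third treatment changes the problem. Raising the incentive for treatment 2 draws some units out of treatment 1, and the data reveal their outcomes under treatment 1. Their outcomes under treatment 2, however, are mixed with those of units drawn from the other treatments. A causal contrast requires both potential outcomes for the same people. The standard framework for this problem is the additive random utility model, in which the instrument adds an incentive to the utility of each treatment. Three routes to identification have been developed. One uses incentives so extreme that the other treatments are eliminated (Heckman, Urzua and Vytlacil, 2006, 2008). Another differentiates with respect to several continuous instruments (Lee and Salani\'e, 2018; Mountjoy, 2022; Tsuda, 2022). The third uses discrete instruments together with restrictions on preferences or outcomes, or with data on second choices (Kirkeboen, Leuven and Mogstad, 2016; Kline and Walters, 2016; Heckman and Pinto, 2018; Lee and Salani\'e, 2026). Each route gives sufficient conditions. None says which instruments can identify an effect and which cannot.

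In this paper, we answer that question. We allow any number of treatments, any compact set of incentives, and any weighted average of the effect of treatment 1 relative to treatment 2 over the unmeasured confounder. We show that: (i) incentives that trace a closed loop identify an average effect through a Wald ratio of line integrals, although no partial derivative need be identified; (ii) loops and the derivative formula of Mountjoy (2022) exhaust the ways in which identification can arise; (iii) a discrete instrument identifies an effect only by reducing the problem to two treatments; and (iv) only loops permit root-$n$ estimation. Our main result is (ii). Result (iii) shows that, when preferences are unrestricted, neither the LATE theorem nor the NATE theorem extends to three treatments. Results (i) and (iv) show what can be done instead.

\section{Notation and Definitions}

The treatments are $0,1,\ldots,d$, with $d\geq2$. We compare treatments 1 and 2; the labels are arbitrary. Every vector in $\R^d$ is given a zeroth coordinate equal to zero. The instrument $Z\in\R^d$ is a vector of incentives relative to treatment 0, with law $\mu$ and support $\Z$. Measured covariates are conditioned on and suppressed. Let $U\in\R^d$ be an unmeasured confounder, which we think of as the cost of each treatment, and let $Y^0,\ldots,Y^d$ be the potential outcomes. We assume that
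\begin{gather}
A^z=\arg\max_{0\leq k\leq d}\,(z_k-U_k-\epsilon_{z,k}),\qquad A=A^Z,\qquad Y=Y^A;\label{glim}\\
Z,\ \{\epsilon_z\}_z\text{ and }(U,Y^0,\ldots,Y^d)\text{ are mutually independent;}\label{ind}\\
U\text{ has a positive density }f,\text{ and every }\epsilon_z\text{ has the same law }\nu.\label{dens}
\end{gather}
The law $\nu$ is arbitrary, and so is the dependence of the thresholds $\epsilon_z$ across $z$. We write $\epsilon$ for a draw from $\nu$. For $d=1$, this is the GLIM of Tchetgen Tchetgen (2024) with an additive index. When $\epsilon_z=0$, it is the additive random utility model, which we call the \textit{classical} case. The joint law of $U$ and the thresholds is the \textit{selection mechanism}. Together with the law of the potential outcomes given $U$, it forms a \textit{structure}.

Let $q_a^z(u)=\Pr(A^z=a|U=u)$ and $m_a(u)=E(Y^a|U=u)$, and define
\[
S_a(z)=\int q_a^z(u)f(u)\,du,\qquad G_a(z)=\int q_a^z(u)m_a(u)f(u)\,du.
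\]
These functions are continuous. On $\Z$ they equal $\Pr(A=a|Z=z)$ and $E\{\I(A=a)Y|Z=z\}$, respectively.

A \textit{weight} is a locally finite signed measure $w$ on $\R^d$ with $\int f\,d|w|<\infty$ and $\int f\,dw\neq0$. The corresponding \textit{weighted effect} is
\[
\theta(w)=\frac{\int(m_1-m_2)f\,dw}{\int f\,dw}.
\]
We identify a function $w$ with the measure $w(u)\,du$, so that $\theta(w)=E\{w(U)(Y^1-Y^2)\}/E\{w(U)\}$. This class contains the population average effect, effects on the treated and the effect in every principal stratum. Through singular weights, it also contains marginal treatment effects (Heckman and Vytlacil, 2005).

A structure is \textit{regular} if the outcomes are binary, $0<m_a<1$, and $f$ and the $m_af$ are infinitely differentiable with integrable derivatives of all orders. What is impossible for regular structures is impossible in any larger model. A weighted effect is \textit{identified} if, across regular structures, it is a function of the law of $(Z,A,Y)$. Its weight may depend on the selection mechanism, as that of the LATE does. It is \textit{undetermined} at a regular structure if some other regular structure has the same selection mechanism and the same law of $(Z,A,Y)$, but a different value of $\theta(w)$. An undetermined effect cannot be learned even by an analyst who is told the selection mechanism.

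\section{The Marginal Effect Approach}

We first review identification by differentiation. Write $\partial_k$ for the derivative in the $k$th coordinate. A small increase in $z_2$ moves out of treatment 1 the units who are indifferent between treatments 1 and 2 and prefer both to the rest. A small increase in $z_1$ moves the same units out of treatment 2. This is the Slutsky symmetry of random utility models (McFadden, 1981). If $w_z$ is the weight of these marginal units, given explicitly in the Appendix, then in a regular structure
\begin{equation}
\theta(w_z)=\frac{\partial_2G_1(z)}{\partial_2S_1(z)}-\frac{\partial_1G_2(z)}{\partial_1S_2(z)}.\label{mte}
\end{equation}
This is the argument of Mountjoy (2022). To use it, one must be able to recover the derivatives from values on $\Z$.

We therefore call $z\in\Z$ a \textit{crossing} if every infinitely differentiable function $\rho$ that vanishes on $\Z$ has $\partial_1\rho(z)=\partial_2\rho(z)=0$. In geometric terms, the Zariski tangent space of $\Z$ at $z$ contains the first two coordinate directions. Call a plane \textit{horizontal} if $(z_3,\ldots,z_d)$ is constant on it; for $d=2$, the only such plane is $\R^2$. Interior points of $\Z$ are crossings. So are points at which two smooth arcs of $\Z$ in a horizontal plane meet with different tangent lines. A finite set has no crossing, and neither does a smooth embedded curve.

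\section{The Loop Approach}

A \textit{loop} is a rectifiable simple closed curve $\Gamma$ in a horizontal plane. We orient it counterclockwise. Let the plane be $(z_3,\ldots,z_d)=(x_3,\ldots,x_d)$, and let $\Omega\subset\R^2$ be the region enclosed. Consider a unit whose total cost $U+\epsilon$ equals $v$. At the incentives $(v_1+t,v_2+t,x)$, treatments 1 and 2 both give this unit utility $t$. The unit is on the margin between them if $t$ exceeds the utility of every other treatment. We measure how much of this margin the loop encloses by
\[
\ell(v)=\text{length of }\big\{t>\max(0,x_3-v_3,\ldots,x_d-v_d):(v_1+t,v_2+t)\in\Omega\big\},
\]
and we set $w_\Gamma(u)=E\{\ell(u+\epsilon)\}$.

If $\Gamma$ bounds a rectangle $[z_1^-,z_1^+]\times[z_2^-,z_2^+]$, we also define a nudge. Draw $W$ uniformly from $[z_1^-,z_1^+]$, independently of everything else. Let $A^-$ and $A^+$ be the treatments taken under $(W,z_2^-,x)$ and $(W,z_2^+,x)$. Let $\mathcal{N}=1$ if $\{A^-,A^+\}=\{1,2\}$, that is, if the nudge moves the unit between the two treatments in either direction.

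\medskip
\noindent\textit{Result 1: Suppose that (\ref{glim})--(\ref{dens}) hold, that $Y^1$ and $Y^2$ are integrable, and that $\Z$ contains a loop $\Gamma$.}

\textit{(a) The function $w_\Gamma$ is bounded and nonnegative, $E\{w_\Gamma(U)\}>0$, and for $a=1,2$,}
\begin{equation}
\frac{E\{w_\Gamma(U)Y^a\}}{E\{w_\Gamma(U)\}}=\frac{\oint_\Gamma E\{\I(A=a)Y|Z=z\}\,dz_a}{\oint_\Gamma\Pr(A=a|Z=z)\,dz_a}.\label{loop}
\end{equation}
\textit{In particular, $\theta(w_\Gamma)$ is identified.}

\textit{(b) Let $\Gamma$ bound a rectangle as above. Suppose either that $\epsilon_z$ does not vary with $z$, or that the $\epsilon_z$ are independent across $z$ with the multinomial logit law, $q_a^z(u)=e^{z_a-u_a}/\sum_ke^{z_k-u_k}$. Then}
\[
\theta(w_\Gamma)=E(Y^1-Y^2|\mathcal{N}=1).
\]

The reason for (a) is geometric. A unit's margin is a half-line of slope one, so the part of it inside the loop has equal projections on the two axes. The integral in $dz_1$ measures one projection, and the integral in $dz_2$ measures the other. Both potential outcomes are therefore averaged over the same people. No incentive inside the loop has to be offered, and no smoothness is needed.

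Replacing $Y$ by $\I(Y\leq y)$ identifies both counterfactual distributions in this population. The right side of (\ref{loop}) does not involve $\nu$. It is also unchanged when a coordinate of $z$ is rescaled, so the incentives may enter (\ref{glim}) as $b_kz_k$ with unknown positive constants $b_k$. Part (b) gives a LATE in the first case. In the second it gives a NATE, for a group that contains both compliers and defiers. It thus extends the logistic model of Tchetgen Tchetgen (2024) to any number of treatments.

\section{A Necessary and Sufficient Condition}

Our main result is that there is no third way to obtain identification.

\medskip
\noindent\textit{Result 2: Suppose that (\ref{glim})--(\ref{dens}) hold and that $\Z$ is compact. Some weighted effect is identified if and only if $\Z$ contains a loop or a crossing. More precisely:}

\textit{(a) A loop $\Gamma$ identifies $\theta(w_\Gamma)$, and a crossing $z$ identifies $\theta(w_z)$. Both weights are nonnegative, and $\nu$ need not be known.}

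\textit{(b) If $\Z$ contains neither, then at every classical regular structure, every weighted effect is undetermined.}

\medskip
Nothing is assumed about $\Z$ beyond compactness. It may be finite, a curve, a surface or a fractal. Part (b) is not a worst-case statement, since it holds at every classical regular structure and for all weights, including signed and singular ones. Nor can the data rule out the classical case. Absorbing $\epsilon$ into $U$ turns any regular structure into a classical regular one with the same observed law.

The dimension of the instrument is thus not what matters. With three treatments, a circle of incentives identifies an effect. If any open arc is removed from the circle, no effect is identified. With four treatments, a smooth simple closed curve identifies an effect only if it lies in a horizontal plane.

The proof attaches to any weight $w$ that is not undetermined a generalized function $\phi$ on the space of incentives. For $w_\Gamma$, this is the indicator of the enclosed region, and for $w_z$ it is a point mass at $z$. We show that $\phi$ is locally constant along horizontal planes away from $\Z$, and that it vanishes far away. In the absence of loops and crossings, it must then be concentrated on $\Z$. A local argument shows that this is impossible without a crossing.

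\section{Discrete Instruments}

Most instruments in practice take finitely many values, and some make a treatment unavailable, as in trials with one-sided noncompliance. To cover both features, in the next result we let an arm $z$ be a vector in $(\R\cup\{-\infty\})^{d+1}$, with $z_0$ unrestricted. Its \textit{menu} is the set $M(z)=\{k:z_k>-\infty\}$, assumed nonempty. Two vectors that differ by a common additive constant are the same arm.

\medskip
\noindent\textit{Result 3: Suppose that (\ref{glim})--(\ref{dens}) hold and that there are finitely many arms. If two distinct arms have menus contained in $\{1,2\}$, then the usual Wald ratio between them identifies a weighted effect with a nonnegative weight. Otherwise, for every threshold law $\nu$, every weighted effect is undetermined at every regular structure.}

\medskip
Failures of identification in particular small designs are well known (Kirkeboen et al, 2016; Kline and Walters, 2016; Lee and Salani\'e, 2026). Result 3 shows that adding arms never repairs them, unless the new arms withdraw the other treatments. Random thresholds do not help either. With independent logit thresholds, the odds of moving from treatment 1 to 2 rather than from 2 to 1, between any two arms offering both, do not depend on $U$. This is the natural analogue of the balance condition that identifies the NATE, and with three treatments it is no longer enough.

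One might hope that the failure is a matter of exactness only, and that a moderate number of arms would give very narrow bounds. The next result gives the best possible order. We return to finite incentives.

\medskip
\noindent\textit{Result 4: Suppose that (\ref{glim})--(\ref{dens}) hold.}

\textit{(a) Fix a classical regular structure, $R>0$ and $p\in(0,1)$. There is a constant $c>0$ with the following property. For every $K$ and every $\Z\subset[-R,R]^d$ with $K$ points, there is a regular structure with the same selection mechanism and observed law in which $\theta(w)$ is larger by at least $c/K$. This holds simultaneously for all functions $0\leq w\leq1$ with $E\{w(U)\}\geq p$.}

\textit{(b) Let the outcomes lie in $[0,1]$, and let $\Gamma$ bound a rectangle whose sides are parallel to the axes and have length at most $\lambda$. Let $\Z$ consist of the $K=4N$ points that divide each side into $N$ equal parts. Then any other structure with the same observed law gives a value of $\theta(w_\Gamma)$ within $32\lambda/[K\,E\{w_\Gamma(U)\}]$ of the true one.}

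\medskip
Since $w_\Gamma$ is bounded, it can be rescaled to lie in $[0,1]$. Spacing the arms around a rectangle is therefore optimal up to a constant, among all designs with bounded incentives and all subgroups of non-negligible size.

\section{Estimation and Inference}

Suppose that we observe $n$ independent copies of $(Z,A,Y)$, and that $\mu$ is known, as in a randomized experiment. We say that $\theta(w)$ is \textit{root-$n$ estimable} at a regular structure if there are estimators $\widehat\theta_n$ and a number $\eta>0$ such that
\[
\lim_{C\to\infty}\limsup_{n\to\infty}\ \sup\ \Pr\{\sqrt n\,|\widehat\theta_n-\theta(w)|>C\}=0.
\]
The supremum is over regular structures with the same selection mechanism whose regressions $m_a$ are uniformly within $\eta$ of the given ones.

\medskip
\noindent\textit{Result 5: Suppose that (\ref{glim})--(\ref{dens}) hold and that $\Z$ is compact. Fix a regular structure, with any threshold law $\nu$.}

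\textit{(a) The effect $\theta(w)$ is root-$n$ estimable if and only if there are $r_1,r_2\in L^2(\mu)$ such that $w(u)=E\{r_1(Z)q_1^Z(u)\}$ and}
\begin{equation}
E\{r_1(Z)\partial_1\psi(Z)\}=E\{r_2(Z)\partial_2\psi(Z)\}\quad\textit{for every smooth }\psi.\label{curl}
\end{equation}
\textit{In that case, the estimator}
\begin{equation}
\widehat\theta_n=\frac{\sum_ir_1(Z_i)\I(A_i=1)Y_i}{\sum_ir_1(Z_i)\I(A_i=1)}-\frac{\sum_ir_2(Z_i)\I(A_i=2)Y_i}{\sum_ir_2(Z_i)\I(A_i=2)}\label{est}
\end{equation}
\textit{attains this rate and is asymptotically normal. With $\theta_a=E\{w(U)Y^a\}/E\{w(U)\}$, its influence function is}
\[
\big\{r_1(Z)\I(A=1)(Y-\theta_1)-r_2(Z)\I(A=2)(Y-\theta_2)\big\}\big/E\{w(U)\}.
\]

\textit{(b) If $\Z$ contains no loop, then no weighted effect is root-$n$ estimable. If $\mu$ is bounded below by a positive multiple of arc length on a loop $\Gamma$, then $\theta(w_\Gamma)$ is root-$n$ estimable.}

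\medskip
The estimator involves no smoothing and no model for selection. For an example, hold the other incentives fixed and draw $(Z_1,Z_2)$ from a nondegenerate, compactly supported law that is invariant under rotations about a point. Take this point as the origin. Then $r_1=-Z_2$ and $r_2=-Z_1$ satisfy (\ref{curl}), and $w$ is a positive mixture of the weights of concentric circles. The estimand is
\[
\frac{\mathrm{COV}\{\I(A=1)Y,Z_2\}}{\mathrm{COV}\{\I(A=1),Z_2\}}-\frac{\mathrm{COV}\{\I(A=2)Y,Z_1\}}{\mathrm{COV}\{\I(A=2),Z_1\}},
\]
in which each treatment is instrumented by the incentive for the other. Table 1 collects our conclusions.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
Instrument values & Identified effect & Root-$n$ estimation\\\hline
Finite, two menus within $\{1,2\}$ & Wald ratio & Yes\\\hline
Finite, otherwise & None & No\\\hline
Compact, no loop and no crossing & None & No\\\hline
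Compact, a crossing but no loop & Marginal effect (\ref{mte}) & No\\\hline
Compact, with a loop & Loop effect (\ref{loop}) & Yes, for suitable $\mu$\\\hline
\end{tabular}

\medskip
Table 1. Effects of treatment 1 relative to treatment 2 when $d\geq2$
\end{center}

\section{Discussion}

The closest positive result is that of Mountjoy (2022), to whom (\ref{mte}) is due. Result 1 integrates its numerators and denominators over a region, and uses the fact that only boundary values remain. Averaging a derivative to gain the parametric rate is an idea familiar from Powell, Stock and Stoker (1989). The closest necessary conditions are those of Navjeevan, Pinto and Santos (2023) and Goff (2024). They reduce identification of a given parameter to a linear condition, and Goff enumerates the solutions for small finite designs. Our Lemma 1 is a condition of this type, and the first step in the proof of Result 5 follows the argument of van der Vaart (1991). Our contribution is to solve these conditions for all weighted effects and all compact designs. Kaji (2026) gives a non-identification result for conventional multi-arm trials and proposes a modified experimental design.

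Our results have limits. The negative results treat the incentives as known, so they also apply when the index is an unknown function of the instrument. The loop formula, however, needs each incentive up to scale. Apart from the menus of Result 3, we have excluded unbounded incentives. Finally, Result 2(b) concerns the model in which $\nu$ is unrestricted or degenerate. A known analytic threshold law may allow further identification by extrapolation. By Results 3 and 5, it cannot do so with finitely many arms, nor at the root-$n$ rate.

We close with the role of additivity. In the classical case, units may differ in their overall responsiveness to incentives, because a positive factor that multiplies all of $z$ can be absorbed into $U$. They must, however, trade one incentive against the other at a common rate. This requirement cannot be dropped. Suppose that there are two latent classes, independent of $Z$, each with a classical regular structure. Let $z_k$ enter (\ref{glim}) as $b_kz_k$ in the first class and as $b_k'z_k$ in the second, with all coefficients positive. A weighted effect now has one weight for each class, $w$ and $w'$, and its numerator and denominator are summed over the classes.

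\medskip
\noindent\textit{Result 6: If $b_1/b_2\neq b_1'/b_2'$, then for every compact $\Z$, every weighted effect is undetermined.}

\medskip
This holds even when $\Z$ has interior points. Some condition of the kind that Mountjoy (2022) calls comparable compliers is therefore indispensable.

\newpage
\begin{center}
{\Large REFERENCES}
\end{center}

Ambrosio, L., Caselles, V., Masnou, S. and Morel, J.-M., 2001. Connected components of sets of finite perimeter and applications to image processing. Journal of the European Mathematical Society, 3(1), pp.39-92.

Ambrosio, L., Fusco, N. and Pallara, D., 2000. Functions of Bounded Variation and Free Discontinuity Problems. Oxford University Press.

Apostol, T.M., 1957. Mathematical Analysis. Addison-Wesley.

Goff, L., 2024. When does IV identification not restrict outcomes? arXiv:2406.02835.

Heckman, J.J. and Pinto, R., 2018. Unordered monotonicity. Econometrica, 86(1), pp.1-35.

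Heckman, J.J., Urzua, S. and Vytlacil, E., 2006. Understanding instrumental variables in models with essential heterogeneity. Review of Economics and Statistics, 88(3), pp.389-432.

Heckman, J.J., Urzua, S. and Vytlacil, E., 2008. Instrumental variables in models with multiple outcomes: the general unordered case. Annales d'\'Economie et de Statistique, 91/92, pp.151-174.

Heckman, J.J. and Vytlacil, E., 2005. Structural equations, treatment effects, and econometric policy evaluation. Econometrica, 73(3), pp.669-738.

Imbens, G.W. and Angrist, J.D., 1994. Identification and estimation of local average treatment effects. Econometrica, 62(2), pp.467-475.

Kaji, T., 2026. A LATE-targeting experimental design for multi-arm RCTs. arXiv:2610.25667.

Kirkeboen, L.J., Leuven, E. and Mogstad, M., 2016. Field of study, earnings, and self-selection. Quarterly Journal of Economics, 131(3), pp.1057-1111.

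Kline, P. and Walters, C.R., 2016. Evaluating public programs with close substitutes: the case of Head Start. Quarterly Journal of Economics, 131(4), pp.1795-1848.

Lee, S. and Salani\'e, B., 2018. Identifying effects of multivalued treatments. Econometrica, 86(6), pp.1939-1963.

Lee, S. and Salani\'e, B., 2026. Treatment effects with targeting instruments. arXiv:2007.10432, version of May 2026.

McFadden, D., 1981. Econometric models of probabilistic choice. In Structural Analysis of Discrete Data with Econometric Applications. MIT Press.

Mountjoy, J., 2022. Community colleges and upward mobility. American Economic Review, 112(8), pp.2580-2630.

Navjeevan, M., Pinto, R. and Santos, A., 2023. Identification and estimation in a class of potential outcomes models. arXiv:2310.05311.

Powell, J.L., Stock, J.H. and Stoker, T.M., 1989. Semiparametric estimation of index coefficients. Econometrica, 57(6), pp.1403-1430.

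Tchetgen Tchetgen, E.J., 2024. The nudge average treatment effect. arXiv preprint.

Tsuda, T., 2022. Treatment effects with multidimensional unobserved heterogeneity: identification of the marginal treatment effect. arXiv:2209.11444.

van der Vaart, A., 1991. On differentiable functionals. Annals of Statistics, 19(1), pp.178-204.

Vytlacil, E., 2002. Independence, monotonicity, and latent index models: an equivalence result. Econometrica, 70(1), pp.331-341.

\newpage
\noindent{\Large APPENDIX}

\medskip
\underline{Preliminaries:} Let $e_1,\ldots,e_d$ be the standard basis of $\R^d$, and let $e_0=-(e_1+\cdots+e_d)$. For $0\leq k\leq d$, moving along $e_k$ raises every difference $u_k-u_j$, $j\neq k$, at unit rate, and leaves differences not involving $k$ unchanged. Let $\partial_k$ be the derivative along $e_k$, and put
\[
D_a=\prod_{k\neq a}\partial_k,\qquad D=\prod_{k\neq1,2}\partial_k,
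\]
with products over $k\in\{0,\ldots,d\}$. Thus $D_1=\partial_2D$ and $D_2=\partial_1D$. Derivatives of measures are taken in the sense of Schwartz distributions. We write $C_c^\infty$ for the smooth functions with compact support.

Let $C_a=\{v:v_a<v_k\text{ for all }k\neq a\}$. Ties have probability zero, so we may take $q_a^z(u)=\Pr(u+\epsilon-z\in C_a)$. Since $v=\sum_{k\neq a}(v_k-v_a)e_k$, the set $C_a$ consists of the positive combinations of $\{e_k:k\neq a\}$, and this parametrization has unit Jacobian. Define $g_\nu(v)=E\{g(v-\epsilon)\}$ and
\[
T_ag(z)=\int g\Big(z+\sum_{k\neq a}t_ke_k\Big)dt,\qquad Hg(z)=\int g\Big(z+\sum_{k\neq1,2}t_ke_k\Big)dt,
\]
where each $t_k$ ranges over $(0,\infty)$. For integrable $g$, we have $\int q_a^zg=T_ag_\nu(z)$, which is continuous in $z$. If $g$ is smooth with integrable derivatives of all orders, then so is $g_\nu$, and $T_ag$ is smooth. Integrating along one ray then gives
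\begin{equation}
\partial_2T_1g=T_1\partial_2g=-Hg=T_2\partial_1g=\partial_1T_2g.\label{sym}
\end{equation}
Integrating along all $d$ rays gives
\begin{equation}
T_aD_a\psi=(-1)^d\psi\qquad\text{for }\psi\in C_c^\infty.\label{inv}
\end{equation}
The marginal weight is the nonnegative measure defined by $\int g\,dw_z=Hg_\nu(z)$. Applying (\ref{sym}) to $f_\nu$ and $(m_af)_\nu$ yields (\ref{mte}).

\medskip
\noindent\textit{Lemma 1: Suppose that $\theta(w)$ is not undetermined at a regular structure. If $a\in\{1,2\}$, $h\in C_c^\infty$ and $\int q_a^zh=0$ for all $z\in\Z$, then $\int h\,dw=0$.}

\textit{Proof.} For small $t$, replacing $m_a$ by $m_a+th/f$ gives a regular structure. The outcome is binary, so the observed law is determined by $\mu$ and by the values of the $S_k$ and $G_k$ on $\Z$. Only $G_a$ changes, and it changes by $t\int q_a^zh=0$. The effect changes by $\pm t\int h\,dw/\int f\,dw$, which must therefore be zero. $\square$

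\medskip
\noindent\textit{Lemma 2: Let $d\geq1$, and let $c_1,\ldots,c_d$ be finite signed measures on $\R^d$ with compact support. If $\partial_0\partial_1\cdots\partial_d\sum_a\int q_a^z\,c_a(dz)=0$, then $\sum_a\partial_ac_a=0$.}

\textit{Proof.} By (\ref{inv}), $D_aq_a^z$ is the law of $z-\epsilon$. The hypothesis thus says that the convolution of $\sum_a\partial_ac_a$ with the law of $-\epsilon$ vanishes. The Fourier transform of the second factor is nonzero near the origin. That of the first factor is entire, so it vanishes identically. $\square$

\medskip
\noindent\textit{Lemma 3: If $w$ is supported in $\{u:u_1-u_k\leq R'\text{ for all }k\}$ for some $R'$, and $Dw=0$, then $w=0$.}

\textit{Proof.} Let $k\neq1,2$. A distribution annihilated by $\partial_k$ is invariant under translation along $e_k$. If it also vanishes on $\{u_1-u_k>R'\}$, it is zero. Derivatives of $w$ inherit the support condition, so the factors of $D$ can be removed one at a time. $\square$

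\bigskip
\underline{Proof of Result 1:} (a) Let $h\in C_c^\infty$. By Green's theorem for rectifiable simple closed curves (Apostol, 1957, Chapter 10) and (\ref{sym}),
\[
\oint_\Gamma T_1h\,dz_1=\iint_\Omega Hh(z_1,z_2,x)\,dz_1dz_2=-\oint_\Gamma T_2h\,dz_2.
\]
In the middle integral, put $v=z+t_0e_0+\sum_{k\geq3}t_ke_k$. For fixed $t_0$, the map from $(z_1,z_2,t_3,\ldots,t_d)$ to $v$ is a translation. The domain of integration becomes $(v_1+t_0,v_2+t_0)\in\Omega$, $t_0>0$, and $t_0>x_k-v_k$ for $k\geq3$. Hence the middle integral equals $\int h\ell$. As $h$ is arbitrary, Fubini's theorem shows that for almost every $v$,
\[
\oint_\Gamma\I(v-z\in C_1)\,dz_1=\ell(v)=-\oint_\Gamma\I(v-z\in C_2)\,dz_2.
\]
Setting $v=u+\epsilon$ and averaging over $\epsilon$, we obtain for almost every $u$,
\begin{equation}
\oint_\Gamma q_1^z(u)\,dz_1=w_\Gamma(u)=-\oint_\Gamma q_2^z(u)\,dz_2.\label{unit}
\end{equation}
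Integrating against $m_af$ and against $f$ gives the numerator and denominator of (\ref{loop}), with a common sign. The function $\ell$ is bounded by the diameter of $\Omega$. It is positive on the nonempty open set where $(v_1+1,v_2+1)\in\Omega$ and $v_k>x_k$ for all $k\geq3$. Since $U+\epsilon$ has a positive density, $E\{w_\Gamma(U)\}>0$.

(b) By (\ref{unit}), $w_\Gamma(U)$ is a constant multiple of $E(\Delta|U)$, where
\[
\Delta=\Pr(A^-=1|U,W)-\Pr(A^+=1|U,W).
\]
With a common threshold, raising $z_2$ can move a unit only into treatment 2, so $\Delta=\Pr(\mathcal{N}=1|U,W)$. With independent logit thresholds, put $\xi_1=e^{W-U_1}$ and $\xi_2^\pm=e^{z_2^\pm-U_2}$, and let $L^\pm$ be the two logit denominators. Then $L^+-L^-=\xi_2^+-\xi_2^-$, and
\[
\Delta=\frac{\xi_1(\xi_2^+-\xi_2^-)}{L^-L^+},\qquad\Pr(\mathcal{N}=1|U,W)=\frac{\xi_1(\xi_2^++\xi_2^-)}{L^-L^+}.
\]
Their ratio is the constant $\tanh\{(z_2^+-z_2^-)/2\}$. In both cases, $w_\Gamma(U)$ is proportional to $\Pr(\mathcal{N}=1|U)$. By (\ref{ind}), $\mathcal{N}$ is independent of the potential outcomes given $U$, which proves the claim.

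\bigskip
\underline{Proof of Result 2:} (a) The case of a loop is Result 1. If two regular structures have the same observed law, then the differences between their functions $S_a$, and between their functions $G_a$, are smooth and vanish on $\Z$. At a crossing, the two structures therefore give the same derivatives in (\ref{mte}).

(b) Let $\Z\subset[-R,R]^d$ contain no loop and no crossing. Suppose that $\theta(w)$ is not undetermined at some classical regular structure. We show that $w=0$, which is a contradiction.

\textit{Step 1: consequences of Lemma 1.} If $z\in\Z$ and $u-z\in C_1$, then $u_1-u_k\leq2R$ for all $k$. Hence $T_1h=0$ on $\Z$ whenever $h$ is supported in $\{u_1-u_k>2R\}$ for some $k$. By Lemma 1,
\begin{equation}
w\text{ is supported in }\{u:u_1-u_k\leq2R\text{ for all }k\}.\label{supp}
\end{equation}
Put $\phi=Dw$. Taking $k=0$ in (\ref{supp}) shows that $\phi$ vanishes on $\{u_1>2R\}$. If $\psi\in C_c^\infty$ vanishes on $\Z$, then by (\ref{inv}), Lemma 1 applies to $h=D_a\psi$ for $a=1,2$. Therefore
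\begin{equation}
\phi(\partial_1\psi)=\phi(\partial_2\psi)=0\quad\text{for every }\psi\in C_c^\infty\text{ that vanishes on }\Z.\label{ann}
\end{equation}

\textit{Step 2: $\Z$ lies locally in a graph.} Let $z^*\in\Z$. It is not a crossing, so some smooth $\rho$ vanishes on $\Z$ and has $\partial_1\rho(z^*)\neq0$ or $\partial_2\rho(z^*)\neq0$. Assume the former. The other case is symmetric in Steps 3 and 5, which are the only places where this is used. Write $u=(u_1,u')$. The implicit function theorem gives an open box $B=J\times B'$ containing $z^*$, a compact interval $J_0\subset J$, and a smooth map $\gamma:B'\to J_0$, such that
\[
\Z\cap B\subset\{u:u_1=\gamma(u')\}.
\]

\textit{Step 3: $\Pi\setminus\Z$ is connected for every horizontal plane $\Pi$.} Otherwise it has a bounded component $O$. Let $\Sigma$ be the boundary in $\Pi$ of the closure $\overline O$. It is a nonempty compact subset of $\Z$. Take $z^*\in\Sigma$ and the box $B$ of Step 2. The graph of $\gamma$ cuts the rectangle $B\cap\Pi$ into two connected open pieces, whose union is dense in the rectangle. Neither piece meets $\Z$, so each is either contained in $O$ or disjoint from it. If neither were contained in $O$, then $z^*$ would not belong to $\overline O$. If both were, it would be an interior point of $\overline O$. So exactly one piece is contained in $O$, and $\Sigma\cap B$ is the whole graph within $B\cap\Pi$. Thus $\Sigma$ is a compact smooth one-dimensional submanifold without boundary. Any of its components is a loop in $\Z$, contrary to assumption.

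\textit{Step 4: $\phi$ vanishes off $\Z$.} On any open box disjoint from $\Z$, (\ref{ann}) gives $\partial_1\phi=\partial_2\phi=0$. On such a box, $\phi$ does not depend on the first two coordinates, so its support is a union of horizontal sections of the box. It follows that, for each horizontal plane $\Pi$, the support of $\phi$ meets $\Pi\setminus\Z$ in a relatively open and closed set. This set omits the points with $u_1>2R$. By Step 3, it is empty.

\textit{Step 5: $\phi$ vanishes near $\Z$.} Take $z^*\in\Z$, the box $B$ of Step 2, and any $h\in C_c^\infty$ supported in $B$. Choose a smooth $\chi$ with compact support in $J$ that equals one on a neighborhood of $J_0$ and of the $u_1$-projection of the support of $h$. On $B$, define
\[
\psi(u)=\chi(u_1)\int_{\gamma(u')}^{u_1}h(t,u')\,dt,
\]
and extend it by zero. Then $\psi\in C_c^\infty$, $\psi$ vanishes on $\Z$, and
\[
\partial_1\psi(u)=h(u)+\chi'(u_1)\int_{\gamma(u')}^{u_1}h(t,u')\,dt.
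\]
The last term has compact support in $(J\setminus J_0)\times B'$, which is disjoint from $\Z$. By Step 4, $\phi$ annihilates it. Then (\ref{ann}) gives $\phi(h)=0$.

Steps 4 and 5 show that $Dw=0$. By (\ref{supp}) and Lemma 3, $w=0$.

\bigskip
\underline{Proof of Result 3:} For an arm with menu contained in $\{1,2\}$, we have $q_2^z=1-q_1^z$ and
\[
q_1^z(u)=\Pr(\epsilon_1-\epsilon_2<z_1-z_2-u_1+u_2),
\]
where $z_1-z_2\in[-\infty,\infty]$. If $z$ and $z'$ are two such arms with $z_1-z_2>z_1'-z_2'$, then $w=q_1^z-q_1^{z'}$ is nonnegative and is not almost everywhere zero. The Wald ratio between them equals $\int w(m_1-m_2)f/\int wf$.

Now suppose that there is at most one such arm, and that $\theta(w)$ is not undetermined. A linear functional that vanishes on the common kernel of finitely many others is a linear combination of them. Lemma 1 therefore gives
\begin{equation}
w=\sum_{z}c_1(z)q_1^z=\sum_zc_2(z)q_2^z,\label{span}
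\end{equation}
where we set $c_a(z)=0$ if $a\notin M(z)$. Call an arm \textit{active} if one of its two coefficients is nonzero.

Suppose that some active arm has a menu not contained in $\{1,2\}$. Among such menus, choose $M$ maximal under inclusion, and fix $j\in M\setminus\{1,2\}$. Since $M$ also contains 1 or 2, we have $|M|\geq2$. The function $q_a^z$ depends only on differences between coordinates in $M(z)$, so $\partial_kq_a^z=0$ for $k\notin M(z)$. Apply $\prod_{k\in M}\partial_k$ to the two sums in (\ref{span}). By maximality, only arms with menu exactly $M$ remain.

For these arms, use the coordinates $(u_k-u_j)_{k\in M\setminus\{j\}}$. The functions $q_a^z$ are then the choice probabilities of a model of the form (\ref{glim}), with treatment set $M$ and reference treatment $j$. Its incentives are $\tilde z=(z_k-z_j)_{k\in M\setminus\{j\}}$, and distinct arms give distinct $\tilde z$. The operators $\partial_k$, $k\in M$, act as the corresponding derivatives of that model. Lemma 2 now gives
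\[
\sum_{z:M(z)=M}\big\{c_1(z)\,\partial_1\delta_{\tilde z}-c_2(z)\,\partial_2\delta_{\tilde z}\big\}=0,
\]
where $\delta_{\tilde z}$ is the point mass at $\tilde z$, and terms for a treatment outside $M$ are absent. Derivatives of point masses at distinct points, or in distinct coordinates, are linearly independent. So no arm with menu $M$ is active, a contradiction.

Hence at most one arm $z$ is active, and its menu is contained in $\{1,2\}$. If the menu is a singleton, one of the sums in (\ref{span}) is zero. If it is $\{1,2\}$, then $c_1q_1^z=c_2(1-q_1^z)$, and letting $u_2-u_1\to\infty$ gives $c_1=0$. In every case $w=0$, a contradiction.

\bigskip
\underline{Proof of Result 4:} (a) Choose $Q=[-L,L]^d$ with $\Pr(U\notin Q)\leq p/2$. Every $w$ in the statement satisfies $\int_Qw\,du\geq p'$, where $p'=p/(2\max_Qf)$. Fix a nonnegative $F\in C_c^\infty$ with $F\geq1$ on $Q$. Put $e=e_1+e_2$, and take $s$ so large that $F_+(u)=F(u-se)$ is supported in $\{u_1>R\}$. The function $\Lambda(u)=\int_0^sF(u-te)\,dt$ belongs to $C_c^\infty$ and satisfies
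\[
(\partial_1+\partial_2)\Lambda=F-F_+.
\]
None of these choices depends on $\Z$.

Let $\mathcal{B}=\{z_1-z_2:z\in\Z\}$, and let $\delta=c_0/K$ with $c_0=\min[1,p'/\{12(2L)^{d-1}\}]$. There is a smooth function $\beta$ on $\R$ with $0\leq\beta\leq\delta$ and $|\beta'|\leq1$, which vanishes on $\mathcal{B}$ and equals $\delta$ at distance more than $3\delta$ from $\mathcal{B}$. It is obtained by mollifying $\min[\delta,\{\mathrm{dist}(t,\mathcal{B})-\delta\}_+]$ over a radius $\delta/2$. Regard $\beta$ as a function of $u_1-u_2$, and put
\[
h_1=\partial_2(\beta\Lambda)+\beta F_+,\qquad h_2=-\partial_1(\beta\Lambda).
\]
Since $(\partial_1+\partial_2)\beta=0$, we have $h_1-h_2=\beta F$.

Let $z\in\Z$. The integral $H(\beta\Lambda)(z)$ runs over points with $u_1-u_2=z_1-z_2$, so it is zero. Also $T_1(\beta F_+)(z)=0$, because $u-z\in C_1$ implies $u_1<R$. By (\ref{sym}), $T_1h_1=T_2h_2=0$ on $\Z$. The functions $h_a$ are bounded, and supported in a fixed compact set, uniformly in $\Z$ and $K$. Hence there is $t>0$, independent of $\Z$ and $K$, such that replacing $m_a$ by $m_a+th_a/f$ for $a=1,2$ gives a regular structure with the same observed law.

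This replacement raises $\theta(w)$ by $t\int w\beta F/E\{w(U)\}\geq t\int_Qw\beta$. The part of $Q$ where $\beta\neq\delta$ has volume at most $6\delta K(2L)^{d-1}\leq p'/2$. The increase is therefore at least $t\delta p'/2=tc_0p'/(2K)$.

(b) By (\ref{unit}), $\theta(w_\Gamma)$ is the difference of the two ratios $\oint G_a\,dz_a/\oint S_a\,dz_a$, whether or not $\Gamma$ is contained in $\Z$. Each integral involves only the two sides along which $z_a$ varies. On these sides, $G_a$ and $S_a$ are nondecreasing in $z_a$ with values in $[0,1]$. Each side integral lies between its left and right Riemann sums, which are observed and differ by at most $\lambda/N$. For two structures with the same observed law, the numerators thus differ by at most $2\lambda/N$, and so do the denominators. Each ratio lies in $[0,1]$, and the true denominators have absolute value $E\{w_\Gamma(U)\}$. Each ratio therefore differs by at most $4\lambda/[N\,E\{w_\Gamma(U)\}]$, and adding the two gives the bound.

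\bigskip
\underline{Proof of Result 5:} (a) \textit{Necessity.} Fix $a\in\{1,2\}$. We claim that there is a constant $C$ such that
\begin{equation}
\Big|\int h\,dw\Big|\leq C\,\|T_ah_\nu\|_{L^2(\mu)}\qquad\text{for all }h\in C_c^\infty.\label{cont}
\end{equation}
If not, then for each $j$ there is an $h$ with $\int h\,dw=1$ and $\|T_ah_\nu\|_{L^2(\mu)}\leq1/j$. By continuity and compactness, $G_a$ and $S_a-G_a$ are bounded below on $\Z$ by some $\kappa>0$. Replace $m_a$ by $m_a+t_nh/f$, where $t_n=j\sqrt{\kappa/(4n)}$. For large $n$, this is a regular structure in the required neighborhood. Its chi-squared divergence from the original law of one observation is
\[
t_n^2\int(T_ah_\nu)^2\Big(\frac1{G_a}+\frac1{S_a-G_a}\Big)d\mu\leq\frac1{2n}.
\]
The total variation distance between the two sample laws is then at most $(e^{1/2}-1)^{1/2}/2<1/2$. The two effects differ by $t_n/|\int f\,dw|$. Under one of the two structures, any estimator errs by at least half this amount with probability at least $1/4$. As $j$ is arbitrary, this contradicts root-$n$ estimability.

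By (\ref{cont}) and the Riesz representation theorem, there is $r_a\in L^2(\mu)$ with $\int h\,dw=\int r_a\,T_ah_\nu\,d\mu$ for all $h\in C_c^\infty$. That is, $w=\int q_a^z\,c_a(dz)$ with $c_a=r_a\mu$. This holds for both $a=1$ and $a=2$, so Lemma 2 gives $\partial_1c_1=\partial_2c_2$, which is (\ref{curl}).

\textit{Sufficiency.} For $h\in C_c^\infty$, put
\[
\psi(z)=\int h_\nu(v)\big\{\max_k(z_k-v_k)-\max_k(-v_k)\big\}\,dv.
\]
The expression in braces is Lipschitz in $z$ and vanishes at $z=0$. By dominated convergence, $\partial_a\psi=T_ah_\nu$ for $a=1,\ldots,d$, so $\psi$ is smooth. Applying (\ref{curl}) to $\psi$, for every $h$, shows that $E\{r_2(Z)q_2^Z(u)\}=E\{r_1(Z)q_1^Z(u)\}=w(u)$ almost everywhere. Hence, for $a=1,2$,
\[
E\{r_a(Z)\I(A=a)Y\}=E\{w(U)Y^a\},\qquad E\{r_a(Z)\I(A=a)\}=E\{w(U)\}.
\]
Each of the four summands in (\ref{est}) has variance at most $E\{r_a(Z)^2\}$. The limit of the denominators is nonzero and depends only on the selection mechanism. Chebyshev's inequality gives the uniform rate. The central limit theorem and the delta method give the stated influence function.

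(b) Suppose that $\mu$ is bounded below by a multiple of arc length on $\Gamma$. The measures $dz_1$ and $-dz_2$ on $\Gamma$ then have bounded densities $r_1$ and $r_2$ with respect to $\mu$. Condition (\ref{curl}) says that $\oint_\Gamma d\psi=0$, and (\ref{unit}) gives $w=w_\Gamma$.

For the converse, we use two facts about functions of bounded variation in the plane. The first is the coarea formula: for such a function $\phi$ and every Borel set $B$,
\[
|\nabla\phi|(B)=\int_{\R}|\nabla\I(\phi>t)|(B)\,dt
\]
(Ambrosio, Fusco and Pallara, 2000, Theorem 3.40). The second is that if a bounded planar set has finite positive perimeter, then its perimeter measure is length measure on a nonempty, at most countable union of rectifiable simple closed curves (Ambrosio, Caselles, Masnou and Morel, 2001, Corollary 1).

Suppose that some weighted effect is root-$n$ estimable. By (a), there are finite signed measures $c_1,c_2$ on $\Z$, not both zero, with $\partial_1c_1=\partial_2c_2$. Disintegrate them over $x=(z_3,\ldots,z_d)$, with respect to the marginal of $|c_1|+|c_2|$. For almost every $x$, the resulting planar measures $c_{1,x},c_{2,x}$ are finite, not both zero, and carried by the compact section $\Z_x$. Test the equation against products $\psi(z_1,z_2)\chi(x)$, with $\chi$ smooth and $\psi$ in a countable $C^1$-dense family of test functions. This shows that $\partial_1c_{1,x}=\partial_2c_{2,x}$ for almost every $x$. Fix an $x$ with all these properties. If $d=2$, no disintegration is needed.

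The vector measure $(c_{2,x},c_{1,x})$ has compact support and zero curl. Its mollifications are gradients of smooth functions that vanish outside a fixed disc. By the Poincar\'e inequality and compactness in the space of functions of bounded variation, it is the gradient of such a function $\phi$ with compact support. Thus $|\nabla\phi|$ is nonzero and is carried by $\Z_x$.

Apply the coarea formula with $B=\R^2$ and with $B=\R^2\setminus\Z_x$. It gives a level $t\neq0$ such that $\{\phi>t\}$ has finite positive perimeter, with perimeter measure carried by $\Z_x$. This set or its complement is bounded, and the two have the same perimeter measure. By the second fact, there is a rectifiable simple closed curve $\Gamma$ for which $\Gamma\setminus\Z_x$ has length zero. But $\Gamma\setminus\Z_x$ is relatively open in $\Gamma$, so it is either empty or contains an arc of positive length. Hence $\Gamma\subset\Z_x$, and $\Z$ contains a loop.

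\bigskip
\underline{Proof of Result 6:} Let $f$ and $f'$ be the densities of $U$ in the two classes, multiplied by the class probabilities. Products and quotients of vectors are taken coordinatewise. Adding $h$ to $m_af$ and $h'$ to $m_a'f'$ changes $G_a(z)$ by $T_ah(bz)+T_ah'(b'z)$. Suppose that the effect with weights $(w,w')$ is not undetermined. As in Lemma 1, $\int h\,dw+\int h'\,dw'=0$ whenever $h,h'\in C_c^\infty$, $a\in\{1,2\}$, and this change vanishes on $\Z$.

First take $h'=0$ or $h=0$, and argue as for (\ref{supp}). This shows that, for some $R'$, both weights are supported where $u_a-u_k\leq R'$ for $a=1,2$ and all $k$.

Next, for $\psi\in C_c^\infty$, put $\psi_b(u)=\psi(u/b)$, and define the distributions
\[
\phi(\psi)=\int D\psi_b\,dw,\qquad\phi'(\psi)=\int D\psi_{b'}\,dw'.
\]
By (\ref{inv}), the choice $h=D_1\psi_b$ and $h'=-D_1\psi_{b'}$ leaves $G_1$ unchanged everywhere. Since $D_1\psi_b=D(\partial_2\psi)_b/b_2$, we obtain $\partial_2(\phi/b_2-\phi'/b_2')=0$. Both distributions vanish when the second coordinate is large, so $\phi/b_2=\phi'/b_2'$. The same argument for $G_2$ gives $\phi/b_1=\phi'/b_1'$. As $b_1/b_2\neq b_1'/b_2'$, it follows that $\phi=\phi'=0$, that is, $Dw=Dw'=0$. Lemma 3 gives $w=w'=0$, a contradiction.

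\end{document}
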